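\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\LL}{{\mathcal{L}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\NN}{{\mathcal{N}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The square function and rectifiability without density bounds]
{The square function and rectifiability\\ without upper density bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mayboroda and Volberg proved that a measure with positive and finite upper
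$s$-density is rectifiable if the square function of its $s$-Riesz transform is
finite. We remove the finiteness of the density and weaken the condition on the
square function until it is also necessary. The measure is then a sum of rectifiable
measures of integer dimensions $k\le s$. Consequently, the centers of mass of balls
decide whether an arbitrary Radon measure is a sum of rectifiable measures. We reach
the same conclusion, in every codimension, on the set where the upper density is
infinite and the maximal Riesz transform is finite.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a Radon measure in $\RR^d$ and let $0<s\le d$. We consider the doubly
truncated $s$-Riesz transforms and the first moments of $\mu$,
\[
R^s_{t,u}\mu(x):=\int_{t<|y-x|\le u}\frac{y-x}{|y-x|^{s+1}}\,d\mu(y),
\qquad
m_r\mu(x):=\int_{B(x,r)}\frac{y-x}{r}\,d\mu(y),
\]
where all balls are closed. The upper $s$-density is
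$\theta^{s,*}_\mu(x):=\limsup_{r\to0}r^{-s}\mu(B(x,r))$.

A measure is called $k$-rectifiable if it is absolutely continuous with respect to
the Hausdorff measure $\HH^k$ and is carried by countably many $k$-dimensional
Lipschitz graphs. For $k=0$ this means purely atomic, and for $k=d$ it means
absolutely continuous.

Our main theorem is the following.

\begin{theorem}\label{tSq}
Let $\mu$ be a Radon measure in $\RR^d$, let $0<s\le d$, and let $E$ be a Borel set.
The following are equivalent.
\begin{enumerate}
\item[(i)] $\mu|_E=\sum_{k=0}^{\lfloor s\rfloor}\mu_k$, where each $\mu_k$ is
$k$-rectifiable.
\item[(ii)] For $\mu$-a.e.\ $x\in E$,
\[
\theta^{s,*}_\mu(x)>0\quad\text{and}\quad
\int_0^1\Big(\frac{|R^s_{t,2t}\mu(x)|}{1+t^{-s}\mu(B(x,2t))}\Big)^2\frac{dt}{t}<\infty .
\]
\item[(iii)] For $\mu$-a.e.\ $x\in E$,
\[
\theta^{s,*}_\mu(x)>0\quad\text{and}\quad
\int_0^1\Big(\frac{|m_r\mu(x)|}{r^s+\mu(B(x,r))}\Big)^2\frac{dr}{r}<\infty .
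\]
\end{enumerate}
In particular, {\rm(i)} holds if $\theta^{s,*}_\mu>0$ and
$\int_0^1|R^s_{t,2t}\mu|^2\,dt/t<\infty$ $\mu$-a.e.\ on $E$.
\end{theorem}

Mayboroda and Volberg \cite{MV1,MV2} assume the conditions in the last sentence and,
in addition, that $\theta^{s,*}_\mu<\infty$ on $E$. This forces $\mu_k=0$ for $k<s$,
so their theorem is a special case. Without that assumption every $k\le s$ occurs, as
$\HH^k$ on a $k$-plane shows. For $s<d$ the positivity of the density cannot be
dropped: the square function is finite for every Ahlfors regular measure of dimension
greater than $s$.

For $s=d$, however, $\liminf_{r\to0}r^{-d}\mu(B(x,r))>0$ holds $\mu$-a.e.\ for every
$\mu$. Condition (iii) then gives a statement in which no density, no doubling
condition and no dimension appears.

\begin{corollary}\label{cCM}
Let $\mu$ be any Radon measure in $\RR^d$ and let $b(x,r)$ be the center of mass of
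$\mu|_{B(x,r)}$. For a Borel set $E$, the measure $\mu|_E$ is a sum of rectifiable
measures of dimensions $0,1,\dots,d$ if and only if
\[
\int_0^1\Big|\frac{b(x,r)-x}{r}\Big|^2\,\frac{dr}{r}<\infty
\qquad\text{for $\mu$-a.e.\ }x\in E .
\]
\end{corollary}

Let us compare this with earlier work. David and Semmes \cite{DS} characterized
uniform rectifiability of Ahlfors regular measures by the $L^2$ boundedness of
square functions with odd kernels. Jaye, Nazarov and Tolsa \cite{JNT} described the
non-atomic measures for which the square function operator is bounded in $L^2(\mu)$,
and obtained a second proof of the theorem of \cite{MV1,MV2}. Such measures satisfy
$\mu(B(x,r))\le Cr^s$. Villa \cite{Vi} proved the converse of that theorem, and so
characterized rectifiability among measures with positive and finite upper density.
We use his result for the implication (i)$\Rightarrow$(iii). Criteria with no density
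assumption are known in terms of coefficients that compare $\mu$ with flat measures
of a prescribed dimension. D\k{a}browski \cite{Da} gave one using the Wasserstein
distance $W_2$, and the criterion of Azzam, Tolsa and Toro \cite{ATT} by
$\alpha$-numbers requires a doubling condition. Corollary~\ref{cCM} uses only one
vector per ball.

The motivation in \cite{MV2} was David's conjecture that finiteness of the maximal
Riesz transform already implies rectifiability. Our method settles the part of this
question that concerns infinite upper density.

\begin{theorem}\label{tR}
For $0<s\le d$ there is $\eps=\eps(d,s)>0$ with the following property. If $\mu$ is a
Radon measure in $\RR^d$, $E$ is a Borel set, and
\begin{equation}\label{osc}
\lim_{\rho\to0}\ \sup_{0<t<u\le\rho}|R^s_{t,u}\mu(x)|<\eps\,\theta^{s,*}_\mu(x)
\qquad\text{for $\mu$-a.e.\ }x\in E,
\end{equation}
then $\mu|_E$ is a sum of $k$-rectifiable measures, $0\le k\le s$. In particular, this
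conclusion holds if, $\mu$-a.e.\ on $E$, either
\begin{enumerate}
\item[(a)] $\theta^{s,*}_\mu>0$ and the principal value $\lim_{t\to0}R^s_{t,1}\mu$
exists and is finite, or
\item[(b)] $\theta^{s,*}_\mu=\infty$ and $\sup_{0<t<1}|R^s_{t,1}\mu|<\infty$.
\end{enumerate}
\end{theorem}

For finite upper density, case (a) is due to Tolsa \cite{To08} and to Ruiz de Villa
and Tolsa \cite{RT}, following Mattila and Preiss \cite{MP}. For the Cauchy kernel,
infinite density was studied by Jones and Poltoratski \cite{JP}, and case (b) with
$s=1$, $d=2$ is contained in a theorem of Tolsa \cite{To07}. Related local criteria
in codimension one are given in \cite{GT,To25}. We know of no earlier result that
covers (b) for general $s$ and $d$. Combining (b) with the theorem of Nazarov, Tolsa
and Volberg \cite{NToV} extends the decomposition of \cite{To07} to all dimensions.

\begin{corollary}\label{cCodim}
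Let $\mu$ be a compactly supported Radon measure in $\RR^d$, $d\ge2$, such that
$\sup_{0<t<1}|R^{d-1}_{t,1}\mu|<\infty$ $\mu$-a.e. Then
$\mu=\mu_0+\dots+\mu_{d-1}+\mu'$, where $\mu_k$ is $k$-rectifiable and
$\theta^{d-1,*}_\mu=0$ $\mu'$-a.e.
\end{corollary}

We do not settle David's conjecture in higher codimension when the upper density is
positive and finite. A solution for Ahlfors regular measures was announced in
\cite{Op}; it is not used here.

The proof follows the plan of \cite{To08,MV2}: an $L^2$ lower bound on Lipschitz
graphs is combined with a construction of graphs in the manner of David--Semmes and
L\'eger \cite{DS,Le}. As in \cite{JTV}, flatness is obtained by compactness. There are
two new points. First, we do not work in dimension $s$, but in the least dimension
$k$ that occurs in any blow-up. Minimality turns a formula of Mattila and Preiss into
a monotonicity formula, and this forces every blow-up with $k$-dimensional growth to
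be flat. Second, the estimate on graphs controls the density as well as the slope.
Upper and lower density bounds thus come out of the construction instead of being
assumed. The proofs of Theorems~\ref{tSq} and~\ref{tR} use neither the theorem of
\cite{MV1,MV2} nor a non-homogeneous $Tb$ theorem.

\section{$L^2$ lower bounds on a Lipschitz graph}\label{sGraph}

We first fix a smooth kernel, by the averaging device of \cite{JNT}. Let $w\ge0$ be
smooth and non-increasing on $[0,\infty)$, constant on $[0,1/2]$ and zero on
$[1,\infty)$. Put
\[
\varphi(t):=\int_{1/2}^1u^{-s-1}w(t/u)\,\frac{du}{u},
\]
and normalize $w$ so that $\varphi(0)=1$. Then $\varphi$ is smooth and
non-increasing, equals $1$ on $[0,1/4]$ and vanishes on $[1,\infty)$. Let
\[
K(z):=z\,\varphi(|z|),\qquad M_r\mu(x):=\int K\Big(\frac{y-x}{r}\Big)\,d\mu(y).
\]
A change of variables in the kernel gives
\begin{equation}\label{MviaR}
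M_r\mu(x)=r^s\int_0^1w(v)\,v^s\,R^s_{vr/2,\,vr}\mu(x)\,dv .
\end{equation}
Constants $C$ depend only on $d$ and $s$, unless the context indicates otherwise.

Let $1\le k\le d$ be an integer. We write $\Pi$ and $\Pi^\perp$ for the projections of
$\RR^d=\RR^k\times\RR^{d-k}$ onto its factors, $\Delta(p,r)$ for balls in $\RR^k$, and
$|\cdot|$ for Lebesgue measure in $\RR^k$. Set
\[
T_r\nu:=r^{-k}M_r\nu,\qquad
S\nu:=\Big(\int_0^\infty|T_r\nu|^2\frac{dr}r\Big)^{1/2},\qquad
R_*\nu:=\sup_{0<t<u}|R^k_{t,u}\nu| .
\]
Another change of variables shows that
\begin{equation}\label{intT}
\int_t^uT_r\nu(x)\,\frac{dr}r=\int_0^1v^k\varphi(v)\,R^k_{tv,uv}\nu(x)\,dv .
\end{equation}
For $A:\RR^k\to\RR^{d-k}$ we put $X(p):=(p,A(p))$.

We rely on the classical theory of singular integrals on Lipschitz graphs
\cite{CMM,Dav,DS} in the following form. Suppose $\Lip A\le1$. Then
$h\mapsto S(X_\#(h\,dp))\circ X$ is bounded on $L^2(\RR^k)$, with norm at most $C$.
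Also, let $\Omega$ be smooth on $\mathbb S^{k-1}\times\RR^{d-k}$ and odd, that is,
$\Omega(-\omega,-v)=-\Omega(\omega,v)$. Then
\[
\CC_{\Omega,A}h(p):={\rm p.v.}\int
\Omega\Big(\frac{q-p}{|q-p|},\frac{A(q)-A(p)}{|q-p|}\Big)\frac{h(q)}{|q-p|^k}\,dq
\]
is bounded on $L^2(\RR^k)$. Its norm is at most $C$ times the $C^N$ norm of $\Omega$
on $\{|v|\le2\}$, for some $N=N(d)$. Applying this to
$\Omega(\omega,\kappa v)-\Omega(\omega,0)$ and $A/\kappa$, we get
\begin{equation}\label{pert}
\|\CC_{\Omega,A}-\CC_{\Omega,0}\|_{L^2\to L^2}\le C_\Omega\,\kappa
\qquad\text{if }\Lip A\le\kappa\le1 .
\end{equation}

\begin{lemma}\label{lCZ}
Let $\Lip A\le1$ and let $\mathcal T$ be either $S$ or $R_*$. For $h\in L^4(\RR^k)$,
any finite measure $\lambda$ in $\RR^d$, and $t>0$,
\[
\|\mathcal T(X_\#(h\,dp))\circ X\|_4\le C\|h\|_4,\qquad
|\{p:\mathcal T\lambda(X(p))>t\}|\le C\|\lambda\|/t .
\]
\end{lemma}

\begin{proof}
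For $R_*$ these are the standard consequences of $L^2$ boundedness; see \cite{NTrV} or
\cite[Chapter 2]{To14}. The kernel of $S$, viewed as a vector in $L^2(dr/r)$, has norm
at most $C|x-y|^{-k}$ and gradient at most $C|x-y|^{-k-1}$. Vector-valued
Calder\'on--Zygmund theory in $\RR^k$ gives the $L^4$ bound, and the weak bound for
measures on the graph.

For $y$ off the graph let $\ell=|y-X(\Pi y)|$, and let $\omega_y$ be the image under
$X$ of normalized Lebesgue measure on $\Delta(\Pi y,\ell)$. Then
$\int S(\delta_y-\omega_y)(X(p))\,dp\le C$. Indeed, outside $\Delta(\Pi y,10\ell)$ we
use the gradient bound. Inside we use $|X(p)-y|\ge\ell/2$ for $\delta_y$, and the
$L^2$ bound for $\omega_y$. Integrating in $d\lambda(y)$ reduces the general case to
that of measures on the graph.
\end{proof}

The next theorem is a variant of \cite[Theorem 1.3]{To08} and of the graph estimate
in \cite{MV2}. There the oscillation of the density is assumed to be controlled by
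$\|\nabla A\|_2$; here it is estimated. An analogous bound for the Riesz transform in
Sobolev spaces of order greater than $k/2$ is proved in \cite{CLL}.

\begin{theorem}\label{tL2}
There is $\kappa_0\in(0,1/10)$, depending only on $d$ and $s$, with the following
property. Let $A$ and $f$ be smooth and compactly supported, with
$\kappa:=\Lip A+\|f\|_\infty\le\kappa_0$. Put $\nu=X_\#((1+f)\,dp)$ and
$T(p,r)=T_r\nu(X(p))$. Then
\begin{align}
\|\nabla A\|_2^2+\|f\|_2^2&\le C\int_{\RR^k}\int_0^\infty|T(p,r)|^2\,\frac{dr}r\,dp,
\label{lowS}\\
\|\nabla A\|_2^2+\|f\|_2^2&\le C\int_{\RR^k}\Big|\int_0^\infty T(p,r)\,\frac{dr}r\Big|^2dp.
\label{lowR}
\end{align}
\end{theorem}

\begin{proof}
We begin with \eqref{lowS}. Let $J_r$ be the operator with Fourier multiplier
$(1+r^2|\xi|^2)^{-1}$; it is convolution with a probability density. Given $(p,r)$,
put $a=J_r\nabla A(p)$, so that $\|a\|\le\kappa$. For $|u|\le1$ write
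\[
\frac{A(p+ru)-A(p)}{r}=au+e(u),\qquad\text{so that } |e(u)|\le2\kappa .
\]
Define
\[
\beta(p,r)^2=\int_{|u|\le1}|e(u)|^2\,du,\qquad
\beta'(p,r)^2=\int_{|u|\le1}|r\nabla J_rf(p+ru)|^2\,du .
\]
As a function of $p$, $e(u)$ is obtained from $A$ by the multiplier
$(e^{iru\cdot\xi}-1)/r-iu\cdot\xi/(1+r^2|\xi|^2)$, whose modulus is at most
$C|\xi|\min(r|\xi|,(r|\xi|)^{-1})$. Plancherel's theorem, used as in \cite{Do}, gives
\begin{equation}\label{dorr}
\iint(\beta^2+\beta'^2)\,\frac{dr}r\,dp\le C(\|\nabla A\|_2^2+\|f\|_2^2).
\end{equation}

Since $K$ is odd, $\int K(u,au)\,du=0$. Hence
\begin{multline*}
T(p,r)=\int K(u,0)f(p+ru)\,du+\int\psi(u)f(p+ru)\,du\\
+\int\big[K(u,au+e(u))-K(u,au)\big](1+f(p+ru))\,du,
\end{multline*}
where $\psi(u)=K(u,au)-K(u,0)$. The function $\psi_1=\psi-\sum_l\partial_l^2\psi$ is
odd, supported in the unit ball, and bounded by $C\kappa$. The second integral equals
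$\int\psi_1(u)J_rf(p+ru)\,du$, which is at most $C\kappa\beta'$ by Poincar\'e's
inequality. In the third integral the bracket equals
$(0,e(u)\varphi(|u|))+O(\kappa|e(u)|)$. As $\int au\,\varphi(|u|)\,du=0$, we obtain
$|T-T^0|\le C\kappa(\beta+\beta')$, where
\[
T^0(p,r)=\Big(\int u\,\varphi(|u|)f(p+ru)\,du,\ \
\int\frac{A(p+ru)-A(p)}{r}\,\varphi(|u|)\,du\Big).
\]
Let $\Phi(\xi)=\int\varphi(|u|)e^{iu\cdot\xi}du$, a non-constant radial Schwartz
function. The two components of $T^0$ have the multipliers $-i\nabla\Phi(r\xi)$ and
$(\Phi(r\xi)-\Phi(0))/r$. Therefore
\[
\iint|T^0|^2\,\frac{dr}r\,dp=c_1\|f\|_2^2+c_2\|\nabla A\|_2^2,\qquad 0<c_1,c_2<\infty.
\]
Together with \eqref{dorr}, this gives \eqref{lowS} for small $\kappa_0$.

We turn to \eqref{lowR}. Let $G(\omega,v)=(\omega,v)(1+|v|^2)^{-(k+1)/2}$. By
\eqref{intT}, $\int_0^\infty T(p,r)\,dr/r$ is a fixed positive multiple of
$\CC_{G,A}(1+f)(p)$, with the principal value taken both at $p$ and at infinity.
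Truncations in $|X(q)-X(p)|$ and in $|q-p|$ give the same limit, because $A$ and $f$
are smooth and compactly supported and the kernel is odd.

To compute $\CC_{G,A}1$, put $G_0(\omega,v)=G(\omega,v)-G(\omega,0)$ and
$H(\omega,v)=\int_0^1G_0(\omega,tv)\,dt/t$. Then $H$ is smooth and odd,
$H(\omega,0)=0$, and $\partial_vH(\omega,v)\,v=G_0(\omega,v)$. For
$v(\rho)=(A(p+\rho\omega)-A(p))/\rho$ we have
$\rho v'=\nabla A(p+\rho\omega)\omega-v$. Thus
\[
G_0(\omega,v(\rho))=\partial_vH(\omega,v(\rho))\,\nabla A(p+\rho\omega)\,\omega
-\rho\frac{d}{d\rho}H(\omega,v(\rho)).
\]
Integrate against $d\omega\,d\rho/\rho$. The boundary term at infinity vanishes since
$v(\rho)\to0$. The one at zero is $\int H(\omega,\nabla A(p)\omega)\,d\omega=0$. Also
$\int G(\omega,0)\,d\omega=0$. Hence
\[
\CC_{G,A}(1+f)=\CC_{G,A}f+\sum_{l=1}^k\CC_{\Omega_l,A}(\partial_lA),
\qquad \Omega_l:=\omega_l\,\partial_vH .
\]
The kernels $\Omega_l$ are odd, and $\Omega_l(\omega,0)v=(0,\omega_lv)$. By
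\eqref{pert}, up to an error of $L^2$ norm at most $C\kappa(\|f\|_2+\|\nabla A\|_2)$,
the right-hand side equals $(\mathcal Rf,\sum_l\mathcal R_l\partial_lA)$. Here
$\mathcal R=(\mathcal R_l)$ is the classical Riesz transform in $\RR^k$. The squared
$L^2$ norm of this main term is a fixed positive multiple of
$\|f\|_2^2+\|\nabla A\|_2^2$, and \eqref{lowR} follows.
\end{proof}

\section{From $E$ to a flat blow-up of least dimension}\label{sBlow}

Fix $\gamma$ with $s<\gamma<\lfloor s\rfloor+1$, and write
$\mu_{x,r}(\cdot):=\mu(x+r\,\cdot)$. Both sufficiency statements will follow from one
proposition. Note that it assumes nothing about the measure of small balls.

\begin{proposition}\label{pMain}
There is $\eps=\eps(d,s)>0$ with the following property. Let $\mu$ be a Radon measure
and $F$ a compact set such that
\begin{equation}\label{top}
\mu(B(0,1))=1,\quad \mu(B(0,t))\le t^\gamma\ \text{ for }1\le t\le1/\eps,\quad
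\mu(B(0,1/\eps)\setminus F)\le\eps .
\end{equation}
Assume also one of the two conditions
\begin{align}
&\int_0^{1/\eps}\Big(\frac{|M_r\mu(x)|}{r^s+\mu(B(x,r))}\Big)^2\frac{dr}r\le\eps^2
&&\text{for all }x\in F,\tag{S}\\
&|R^s_{t,u}\mu(x)|\le\eps &&\text{for all }x\in F,\ 0<t<u\le1/\eps.\tag{R}
\end{align}
Then there are an integer $0\le k\le s$ and a Borel set $F'\subset F$ such that
$\mu(F')>0$ and $\mu|_{F'}$ is $k$-rectifiable.
\end{proposition}

\begin{proof}[Proof of {\rm(ii)$\Rightarrow$(i)} in Theorem~\ref{tSq} and of
Theorem~\ref{tR}]
By exhaustion, it suffices to find such a set $F'$ inside any given Borel subset of
$E$ of positive measure. Under (ii), formula \eqref{MviaR} and Minkowski's inequality
give
\[
\int_0^1\Big(\frac{|M_r\mu(x)|}{r^s+\mu(B(x,r))}\Big)^2\frac{dr}r<\infty
\qquad\text{for $\mu$-a.e.\ }x\in E.
\]
Inside the given subset choose a compact $F$ with $\mu(F)>0$, and $b>0$ with
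$\theta^{s,*}_\mu>b$ on $F$. Under (ii) we can arrange, by Egorov's theorem, that the
last integral converges uniformly on $F$. Under \eqref{osc} we can arrange that
$|R^s_{t,u}\mu|\le\eps b$ on $F$ whenever $t<u\le r_0$, for some $r_0>0$.

Take $x\in F$ with $\mu(B(x,r)\setminus F)=o(\mu(B(x,r)))$ as $r\to0$, and radii
$\rho_j\to0$ with $\mu(B(x,\rho_j))\ge b\rho_j^s$. Let $r_j$ maximize the upper
semicontinuous function $r^{-\gamma}\mu(B(x,r))$ on $[\rho_j,1]$. The maximum is at
least $b\rho_j^{s-\gamma}$, which tends to infinity. Hence $r_j\to0$, and
$\mu(B(x,r_j))\ge b\rho_j^{s-\gamma}r_j^\gamma\ge br_j^s$. For large $j$, the measure
$\mu_{x,r_j}/\mu(B(x,r_j))$ and the set $(F-x)/r_j$ therefore satisfy \eqref{top} and
either (S) or (R). Proposition~\ref{pMain} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cCodim}]
On the set $\{\theta^{d-1,*}_\mu=\infty\}$ we apply Theorem~\ref{tR}(b). On the set
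$\{0<\theta^{d-1,*}_\mu<\infty\}$ we use two known results.

The first is a consequence of the $Tb$ theorem of Nazarov, Treil and Volberg
(see \cite{AHM}, and \cite[Chapter 8]{To14} for the argument). Any set of positive
measure on which the upper $(d-1)$-density and the maximal $(d-1)$-Riesz transform
are finite contains a set $F$ of positive measure such that this transform is bounded
in $L^2(\mu|_F)$. Shrinking $F$, we may assume that $\mu|_F$ is comparable to
$\HH^{d-1}|_F$.

The second is \cite[Theorem 1.1]{NToV}: a set of finite $\HH^{d-1}$ measure on which
this transform is $L^2$ bounded is $(d-1)$-rectifiable. We conclude by exhaustion.
\end{proof}

The rest of this section and all of the next are devoted to
Proposition~\ref{pMain}. Suppose that it fails. Then there are counterexamples
$(\mu^n,F^n)$ with $\eps=1/n$. Passing to a subsequence, we may assume that all of
them satisfy (S) or all of them satisfy (R).

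A \emph{blow-up sequence} with constant $\Lambda\ge1$ is a sequence
\[
\mu_j=c_j(\mu^{n_j})_{x_j,r_j},\quad F_j=(F^{n_j}-x_j)/r_j,\qquad
n_j\to\infty,\quad 0<r_j\le1,\quad 0<c_jr_j^s\le\Lambda,
\]
such that $\mu_j$ converges weakly and $\mu_j|_{\RR^d\setminus F_j}\to0$ weakly. The
pairs $(\mu_j,F_j)$ satisfy (S) or (R) with $\eps_j:=\Lambda/n_j\to0$ in place of
$\eps$. None of them satisfies the conclusion of Proposition~\ref{pMain}. In case (R),
formula \eqref{MviaR} gives
\begin{equation}\label{Msmall}
|M_r\mu_j(y)|\le C\eps_jr^s\qquad\text{for }y\in F_j,\ r\le1/\eps_j .
\end{equation}

Let $\LL_\Lambda$ be the set of limits of blow-up sequences with constant $\Lambda$.
It is weakly closed, by a diagonal argument. Let $\LL$ consist of the non-zero
measures in $\bigcup_\Lambda\LL_\Lambda$. By \eqref{top}, a subsequence of $\mu^n$
converges to some $\nu_0\in\LL$ with $\nu_0(B(0,t))\le t^\gamma$ for $t\ge1$.

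\begin{lemma}\label{lSym}
Let $\nu\ne0$ be the limit of a blow-up sequence, and let $y$ be a limit point of a
sequence $y_j\in F_j$. Then $M_r\nu(y)=0$ for all $r>0$. In particular, this holds for
every $y\in\supp\nu$. If $\nu$ is carried by an affine plane $P$, then every such
limit point lies in $P$.
\end{lemma}

\begin{proof}
Along a subsequence, $M_r\mu_j(y_j)\to M_r\nu(y)$ for each $r$. In case (R) we use
\eqref{Msmall}. In case (S) the denominators stay bounded for bounded $r$, so Fatou's
lemma and continuity in $r$ give the claim. Points of $\supp\nu$ are limit points of
this kind because $\mu_j|_{\RR^d\setminus F_j}\to0$. Finally, if $y\notin P$, the
component of $M_r\nu(y)$ normal to $P$ is non-zero for large $r$.
\end{proof}

\emph{Let $k\ge0$ be the least integer such that, for some $\nu\in\LL$ and some
$x\in\supp\nu$, the support of $\nu$ near $x$ is contained in a $k$-dimensional $C^1$
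submanifold.} The value $d$ is always admissible, so $k$ is well defined. The Taylor
expansion in the next proof is that of Mattila and Preiss \cite{MP}; see also
\cite{To08,JNT}.

\begin{lemma}\label{lRigid}
With this choice of $k$:
\begin{enumerate}
\item[(a)] $k\le s$;
\item[(b)] if $\nu\in\LL$ and $\sup_{t\ge1}t^{-k}\nu(B(0,t))<\infty$, then
$\nu=c\,\HH^k|_P$ for some $k$-plane $P$ and some $c>0$;
\item[(c)] $\HH^k|_P\in\LL$ for some $k$-plane $P$ through the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu\in\LL$ and $x\in\supp\nu$. With $z=(y-x)/r$, put
\[
W_r(x)=\int\varphi(|z|)\,d\nu(y)>0,\qquad
Q_r(x)=\frac1{W_r(x)}\int|\varphi'(|z|)|\,\frac{z\otimes z}{|z|}\,d\nu(y).
\]
The matrix $Q_r(x)$ is symmetric and non-negative. Differentiation gives
\begin{equation}\label{deriv}
r\,\nabla M_r\nu(x)=W_r(x)\,(Q_r(x)-I),\qquad
r\,\partial_r\log W_r(x)=\tr Q_r(x).
\end{equation}
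The smooth map $M_r\nu$ vanishes on $\supp\nu$. Its projection onto the range of
$Q_r(x)-I$ is a submersion at $x$. So near $x$ the support lies in a submanifold of
dimension $\dim\ker(Q_r(x)-I)$. By the minimality of $k$,
\begin{equation}\label{mono}
\tr Q_r(x)\ge\dim\ker(Q_r(x)-I)\ge k,\quad\text{and so $r^{-k}W_r(x)$ is
non-decreasing in $r$.}
\end{equation}

(a) Applying \eqref{mono} to $\nu_0$ and letting $r\to\infty$, we get $k\le\gamma$.
Hence $k\le\lfloor s\rfloor$.

(b) Here constants may depend on $\nu$. Fix $x_0\in\supp\nu$. For $t\ge1$ we have
$W_t(x_0)\approx t^k$, and $|\nabla^2M_t\nu|\le Ct^{k-2}$ on $B(x_0,t)$. Let
$x\in\supp\nu$. Since $M_t\nu(x)=M_t\nu(x_0)=0$, Taylor's formula and \eqref{deriv}
give, for large $t$,
\[
|(Q_t(x_0)-I)(x-x_0)|\le C|x-x_0|^2/t .
\]
By \eqref{deriv}, \eqref{mono} and the growth of $\nu$, the integral
$\int_1^\infty(\tr Q_t(x_0)-k)\,dt/t$ has a non-negative integrand and converges.
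Along some sequence $t\to\infty$, therefore, $Q_t(x_0)$ tends to a non-negative matrix
$Q$ of trace $k$. Then $\supp\nu\subset x_0+\ker(Q-I)$, and this kernel has dimension
at most $k$. So $\supp\nu$ lies in a $k$-plane $P=x_0+V$. For $k=0$ we are done.

Now every $Q_r(x)$, $x\in\supp\nu$, has range in $V$. By \eqref{mono} it is the
orthogonal projection onto $V$, and its trace is $k$. Thus $W_r(x)=\vartheta(x)r^k$ for
all $r>0$. The function $\vartheta$ is constant on $\supp\nu$, because
$W_t(x)-W_t(x_0)=O(t^{k-1})$ as $t\to\infty$. It follows that $\nu$ has a bounded
density with respect to $\HH^k|_P$. By Lebesgue's differentiation theorem this density
equals $c:=\vartheta/\int_V\varphi(|z|)\,d\HH^k(z)$ a.e.\ on $\supp\nu$. So
$\nu\le c\,\HH^k|_P$, and both measures give the same value to $W_r(x_0)$ for all $r$.
They therefore coincide.

(c) Let $\nu\in\LL_\Lambda$ and $x$ be as in the definition of $k$, and let $\Sigma$ be
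the submanifold. By \eqref{mono}, for $y\in\supp\nu$ near $x$ and $r\le1$ we have
$\nu(B(y,r/4))\le W_r(y)\le r^kW_1(y)$. Hence, near $x$, the measure $\nu$ has a
bounded density with respect to $\HH^k|_\Sigma$. At a Lebesgue point $y$ where the
density is positive, $\rho^{-k}\nu_{y,\rho}$ converges as $\rho\to0$ to a positive
multiple of $\HH^k$ on the tangent plane. Since $k\le s$, the measures
$\rho^{-k}\nu_{y,\rho}$ with $\rho\le1$ belong to $\LL_\Lambda$, and so does their
limit. Finally, $\LL$ is invariant under multiplication by positive constants.
\end{proof}

After a rotation, we fix a blow-up sequence $(\mu_j,F_j)$ such that
$\mu_j\to\HH^k|_{\RR^k\times\{0\}}$. We normalize $\HH^k$ to agree with Lebesgue
measure on planes. Put
\[
Y_j:=F_j\cap B(0,20),\qquad \lambda_j:=\mu_j|_{B(0,20)\setminus F_j},
\qquad\text{so that }\|\lambda_j\|\to0 .
\]

The case $k=0$ can be excluded at once. In that case $\mu_j(Y_j)\to1$, and $Y_j$
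shrinks to the origin by Lemma~\ref{lSym}. By (S) or \eqref{Msmall},
$\int_0^1|M_r\mu_j(y)|^2dr/r\to0$ uniformly in $y\in Y_j$. If $\ell_j:=\diam Y_j>0$,
take $y,y'\in Y_j$ with $|y-y'|=\ell_j$. For $4\ell_j\le r\le8\ell_j$,
\[
M_r\mu_j(y)-M_r\mu_j(y')=\mu_j(Y_j)\,\frac{y'-y}{r}+O(\|\lambda_j\|),
\]
which has modulus at least $1/8-o(1)$. This is impossible for large $j$. Hence $Y_j$
is an atom of $\mu_j$, contrary to the choice of the counterexamples.

\section{Construction of the Lipschitz graphs}\label{sCons}

Now $1\le k\le s$. We usually drop the index $j$, take $j$ as large as needed, and
write $o(1)$ for quantities that tend to zero as $j\to\infty$. Put
\[
\tau:=\kappa_0/4,\qquad \sigma:=\Pi_\#(\mu|_Y),\qquad \delta:=\|\lambda\|^{1/2}+1/j .
\]
By Lemma~\ref{lSym}, $\sup_Y|\Pi^\perp y|=o(1)$. Also $\sigma$ converges weakly to
Lebesgue measure in the interior of $\Delta(0,20)$.

\subsection*{Stopping time}
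A pair $(q,r)$ with $|q|\le5$ and $0<r\le1$ is \emph{good} if
\begin{enumerate}
\item[(G1)] $(1-\tau)|\Delta(q,r)|\le\sigma(\Delta(q,r))\le(1+\tau)|\Delta(q,r)|$;
\item[(G2)] $|\Pi^\perp y-\Pi^\perp y'|\le2\tau r$ for all
$y,y'\in Y\cap\Pi^{-1}\Delta(q,r)$;
\item[(G3)] $\lambda(\Pi^{-1}\Delta(q,r))\le\delta r^k$.
\end{enumerate}
Otherwise it is \emph{bad}. By the preceding remarks, all bad pairs have $r\le o(1)$.
Define the $1$-Lipschitz function
\[
D_0(p):=\max\Big\{0,\ |p|-1,\ \sup_{(q,r)\text{ bad}}(r-|p-q|)\Big\}.
\]
If $|p|\le5$ and $D_0(p)<r\le1$, then $(p,r)$ is good.

Let $Z=\{D_0=0\}$. By (G1), $\sigma|_Z$ is comparable to Lebesgue measure on $Z$. By
(G2), $Y\cap\Pi^{-1}Z$ is a Lipschitz graph over a subset of $Z$. So $\mu$ is
$k$-rectifiable on $Y\cap\Pi^{-1}Z$, and this set has measure $\sigma(Z)$. Since
$(\mu,F)$ is a rescaled counterexample, $|Z|=0$. We may thus choose $0<t_j<1/j$ so that
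\begin{equation}\label{big}
\text{the set }\ U:=\{p\in\Delta(0,1):D_0(p)>t_j\}\ \text{ satisfies }\
|U|\ge\tfrac12|\Delta(0,1)| .
\end{equation}
We shall reach a contradiction by proving that $|U|=o(1)$. Put $D:=\max(D_0,t_j)$, and
note that $|p|-1\le D(p)\le\max(|p|-1,o(1))$.

Let $c>0$ and let $L:\RR^k\to\RR^{d-k}$ be affine. We call $(c,L)$ an
\emph{$\eta$-approximation at $(p,r)$} if $|c-1|\le\tau$, $\Lip L\le\tau$, and
\begin{enumerate}
\item[(F1)] $|\Pi^\perp y-L(\Pi y)|\le\eta r$ for all
$y\in Y\cap\Pi^{-1}\Delta(p,5r)$;
\item[(F2)] each point of $\Delta(p,5r)$ is within $\eta r$ of $\Pi(Y)$;
\item[(F3)] $|\int h\,d\sigma-c\int h\,dq|\le\eta\,r^{k+1}\Lip h$ whenever
$\supp h\subset\Delta(p,5r)$.
\end{enumerate}

\begin{lemma}\label{lFlat}
There is $\eta=\eta_j\to0$ such that every pair $(p,r)$ with $|p|\le5$ and
$D(p)/10\le r\le1$ has an $\eta$-approximation. For $r\ge1/100$ one can take
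$(c,L)=(1,0)$.
\end{lemma}

\begin{proof}
If $r$ is bounded below, then $(1,0)$ is an $o(1)$-approximation, uniformly in $(p,r)$.
It therefore suffices to take admissible pairs $(p_j,\rho_j)$ with $\rho_j\to0$, along
any subsequence of indices, and to find $o(1)$-approximations along a further
subsequence.

The pairs $(p_j,t\rho_j)$ are good for $10<t\le1/\rho_j$. By (G1) there is $y_j\in Y_j$
with $|\Pi y_j-p_j|\le11\rho_j$. Rescale by
\[
\mu_j'=\rho_j^{-k}(\mu_j)_{y_j,\rho_j},\qquad Y_j'=(Y_j-y_j)/\rho_j,\qquad
p_j'=(p_j-\Pi y_j)/\rho_j .
\]
Fix $t\ge11$ and let $j$ be large. By (G1) and (G3),
\[
\mu_j'(B(0,t))\le Ct^k,\qquad \mu_j'(B(0,t)\setminus Y_j')\le C\delta_jt^k .
\]
By (G2), the part of $Y_j'$ above $\Delta(p_j',t)$ lies in $B(0,4t)$. By (G1), its
$\mu_j'$-measure is at least $t^k/C$.

Pass to a subsequence with $p_j'\to p'$ and $\mu_j'\to\nu'$. Because $k\le s$ and
$\rho_j\le1$, this is again a blow-up sequence, so $\nu'\in\LL$. By
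Lemma~\ref{lRigid}(b), $\nu'$ is a multiple of $\HH^k$ on a plane $P$. Each point of
$P$ is a limit of points of $Y_j'$. So by (G2), the part of $P$ above the interior of
$\Delta(p',t)$ has vertical diameter at most $2\tau t$, for all $t\ge11$. Hence $P$ is
the graph of an affine map $L$ with $\Lip L\le\tau$.

No mass of $Y_j'$ escapes vertically, so $\Pi_\#(\mu_j'|_{Y_j'})$ converges weakly to
$\Pi_\#\nu'=c\,dq$. By (G1), $|c-1|\le\tau$. This convergence gives (F2) and (F3) with
$\eta=o(1)$ after scaling back. Finally, (F1) follows from the last assertion of
Lemma~\ref{lSym}.
\end{proof}

\subsection*{The approximating measure}
Take a maximal family of pairwise disjoint balls $\Delta(p_i,D(p_i)/100)$ in $\RR^k$.
Put $r_i=D(p_i)/10$ and $\Delta_i=\Delta(p_i,r_i)$. The balls $\frac12\Delta_i$ cover
$\RR^k$. The balls $\Delta_i$ form a locally finite family with bounded overlap, and
$9r_i\le D\le11r_i$ on $\Delta_i$. Let $\{\chi_i\}$ be a smooth partition of unity with
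$\supp\chi_i\subset\Delta_i$, $\chi_i\ge0$, $\int\chi_i\approx r_i^k$, and
$|\nabla^m\chi_i|\le Cr_i^{-m}$ for $m\le2$. Call $i$ \emph{relevant} if $\Delta_i$
meets $\Delta(0,4)$. Then $|p_i|\le5$ and $r_i\le1$, and $\sum r_i^k\le C$ over the
relevant indices.

If $r_i\ge1/100$, put $(c_i,L_i)=(1,0)$. Otherwise $|p_i|\le1.1$. In that case take an
$\eta$-approximation $(c,L_i)$ at $(p_i,r_i)$ and put
$c_i=\int\chi_i\,d\sigma/\int\chi_i\,dq$; by (F3), $|c_i-c|\le C\eta$. For all relevant
$i$, the pair $(c_i,L_i)$ thus satisfies (F1)--(F3) at $(p_i,r_i)$ with $C\eta$ in
place of $\eta$. Define
\[
A:=\sum_i\chi_iL_i,\qquad 1+f:=\sum_i\chi_ic_i,\qquad \nu:=X_\#((1+f)\,dq).
\]
The functions $A$ and $f$ are smooth and vanish outside $\Delta(0,2)$.

Suppose that $(c,L)$ is an $\eta$-approximation at $(p,r)$, that $i$ is relevant, that
$\Delta_i\subset\Delta(p,5r)$, and that $r\le25r_i$. Then
\begin{equation}\label{compare}
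|c-c_i|+\|\nabla L-\nabla L_i\|+r_i^{-1}\sup_{\Delta_i}|L-L_i|\le C\eta .
\end{equation}
For the first term, test (F3) on $\chi_i$. For the others, (F1) and (F2) give
$|L-L_i|\le C\eta r_i$ on $\frac12\Delta_i$, and $L-L_i$ is affine.

If $\Delta_i$ meets $\Delta_l$, then $r_l\le11r_i/9$ and $\Delta_l\subset5\Delta_i$, so
\eqref{compare} applies to neighboring balls. Consequently, on
$\Delta_i\cap\Delta(0,4)$,
\begin{equation}\label{smooth}
r_i^{-1}|A-L_i|+\|\nabla A-\nabla L_i\|+r_i|\nabla^2A|+|1+f-c_i|+r_i|\nabla f|\le C\eta .
\end{equation}
In particular $\Lip A\le2\tau$ and $\|f\|_\infty\le2\tau$, so Theorem~\ref{tL2} applies
to $\nu$. By \eqref{smooth}, (F1) and (F2), for each $p\in\Delta(0,3)$ there is
$y_p\in Y$ with
\begin{equation}\label{yp}
|y_p-X(p)|\le C\eta D(p).
\end{equation}
It follows that $\|A\|_\infty=o(1)$.

Next, let $\psi$ be Lipschitz on $\RR^d$ and supported in $\Pi^{-1}\Delta$, where
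$\Delta\subset\Delta(0,4)$ is a ball. We claim that
\begin{equation}\label{transp}
\Big|\int\psi\,d(\mu|_Y-\nu)\Big|\le C\eta\,(\|\psi\|_\infty+\Lip\psi)
\sum_{i:\,\Delta_i\cap\Delta\ne\emptyset}r_i^{k+1}.
\end{equation}
Indeed, split the integral by means of the $\chi_i$. For $y\in Y$ above
$\Delta_i\cap\Delta$ we have $|y-X(\Pi y)|\le C\eta r_i$, and
$\sigma(\Delta_i)\le Cr_i^k$. So we may replace $\psi(y)$ by $\psi(X(\Pi y))$. There
remains $\int(\psi\circ X)\chi_i\,d(\sigma-c_i\,dq)$. If $r_i\ge1/100$, we apply (F3)
directly. If $r_i<1/100$, the choice of $c_i$ lets us first subtract $\psi(X(p_i))$
from $\psi\circ X$; the test function then has Lipschitz constant at most
$C\Lip\psi$, and (F3) applies. This proves \eqref{transp}. Taking $\psi$ to depend only
on $\Pi y$, we see in particular that $f\to0$ weakly.

\begin{lemma}\label{lSmall}
$\|\nabla A\|_2+\|f\|_2=o(1)$.
\end{lemma}

\begin{proof}
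For a function $h$ of $r$, let $\NN(h)=|\int h\,dr/r|$ if we are in case (R) and $k=s$.
In all other cases let $\NN(h)=(\int|h|^2dr/r)^{1/2}$. Put $T(p,r)=T_r\nu(X(p))$. By
Theorem~\ref{tL2} it suffices to show that $\NN(T(p,\cdot))\to0$ in $L^2(dp)$. Since $K$
is odd, $T(p,r)=0$ for $|p|>r+2$.

\emph{Scales $r\ge1$.} In
\[
T(p,r)=r^{-k}\int K\Big(\frac{q-p}r,\frac{A(q)-A(p)}r\Big)(1+f(q))\,dq,
\]
replacing $A$ by $0$ costs at most
$C\|A\|_\infty(r^{-k-1}+r^{-1}\mathbf 1_{|p|\le2})$. What remains is
$r^{-k}\int K(\frac{q-p}r,0)f(q)\,dq$. This is $o(1)r^{-k}$ uniformly in $p$ and $r$,
because $f\to0$ weakly and the test functions are uniformly bounded and uniformly
Lipschitz. So these scales contribute at most $o(1)(1+|p|)^{-k}$, which tends to zero
in $L^2$.

\emph{Scales $r\le1$.} The function $\Psi(p)=\NN(\mathbf 1_{(0,1]}T(p,\cdot))$ is
supported in $\Delta(0,3)$ and depends only on the part of $\nu$ above $\Delta(0,4)$.
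By Lemma~\ref{lCZ} and \eqref{intT}, $\|\Psi\|_4\le C$. As in \cite{To08}, it is then
enough to prove that $\Psi\to0$ in measure. Fix $p\in\Delta(0,3)$ and put
$\rho=D(p)/2\le1$.

For $r\le\rho$ we have $D\ge\rho$ on $\Delta(p,r)$. By \eqref{smooth},
$|\nabla^2A|+|\nabla f|\le C\eta/\rho$ there. Replace $A$ by its tangent map at $p$,
and $f$ by $f(p)$. The resulting integral vanishes by oddness, so
$|T(p,r)|\le C\eta r/\rho$. These scales contribute at most $C\eta$.

For $\rho\le r\le1$ we write
\begin{multline}\label{split}
T(p,r)=T_r\mu(y_p)+\big[T_r\mu(X(p))-T_r\mu(y_p)\big]\\
-T_r\lambda(X(p))-T_r(\mu|_Y-\nu)(X(p)),
\end{multline}
and estimate $\NN$ of each term on this range of $r$. Here
\begin{equation}\label{growth}
\mu(B(X(p),3r))\le Cr^k .
\end{equation}
Indeed, if $3r\le1$ then $(p,3r)$ is good, and otherwise we use $\mu(B(0,20))\le C$.

The first term of \eqref{split} contributes at most $C\eps_j$. In case (S) this holds
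because $r^s+\mu(B(y_p,r))\le Cr^k$, by \eqref{growth} and $k\le s$. In case (R) with
$k<s$, it holds because $|T_r\mu(y_p)|\le C\eps_jr^{s-k}$ by \eqref{Msmall}. In case
(R) with $k=s$, it follows from \eqref{intT}.

The second term is at most $C\eta\rho/r$ by \eqref{yp} and \eqref{growth}, so it
contributes at most $C\eta$.

The third term contributes at most $S\lambda(X(p))$ or $CR_*\lambda(X(p))$. Both tend
to zero in measure by Lemma~\ref{lCZ}, since $\|\lambda\|\to0$.

By \eqref{transp}, the fourth term is at most
\[
e(p,r):=C\eta\,r^{-k-1}\sum_{i:\,\Delta_i\cap\Delta(p,r)\ne\emptyset}r_i^{k+1}.
\]
Each ball in this sum has $9r_i\le D(p)+r\le3r$, and so lies in $\Delta(p,2r)$. Hence
$e(p,r)\le C\eta$, and
\[
\int_{\Delta(0,3)}\int_{D(p)/2}^1e(p,r)\,\frac{dr}r\,dp
\le C\eta\sum_{i\text{ relevant}}r_i^{k+1}\int_{r_i}^\infty\frac{dr}{r^2}\le C\eta .
\]
For either choice of $\NN$, the contribution of the fourth term therefore tends to
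zero in measure.
\end{proof}

\subsection*{End of the proof of Proposition~\ref{pMain}}
Let $p\in U$. Then some bad pair $(q,r)$ has $|p-q|<r$ and $r>t_j$. Choose one for
which $r$ is at least half the supremum of the radii of all such pairs. We claim that
\[
r\le D(q)\le2r .
\]
The lower bound is clear. For the upper bound, note that $t_j<r$ and $|q|-1\le r$. If a
bad pair $(q',r')$ had $r'-|q-q'|>2r$, then $|p-q'|<r'$ and $r'>2r$, contrary to the
choice of $r$. This proves the claim.

By Lemma~\ref{lFlat} there is an $\eta$-approximation $(c,L)$ at $(q,r)$. If
$|c-1|+\Lip L<\tau/2$, then (F3) implies (G1), and (F1) implies (G2), for $j$ large.
Since $(q,r)$ is bad, either (G3) fails or $|c-1|+\Lip L\ge\tau/2$.

Consider the second case. On $\Delta(q,r/2)$ we have $r/2\le D\le5r/2$. So each
$\Delta_i$ that meets this ball has $r/22\le r_i\le5r/18$ and lies in $\Delta(q,2r)$.
By \eqref{compare} and \eqref{smooth}, $|f|+\|\nabla A\|\ge\tau/4$ on $\Delta(q,r/2)$.
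In both cases, therefore,
\[
r^k\le\delta^{-1}\lambda(\Pi^{-1}\Delta(q,r))
+C\tau^{-2}\int_{\Delta(q,r)}\big(|f|^2+|\nabla A|^2\big).
\]
These balls $\Delta(q,r)$ cover $U$. By the $5r$-covering lemma and
Lemma~\ref{lSmall},
\[
|U|\le C\delta^{-1}\|\lambda\|+C\tau^{-2}\big(\|f\|_2^2+\|\nabla A\|_2^2\big)=o(1).
\]
This contradicts \eqref{big}. \qed

\section{From rectifiability back to the square function}

It remains to prove (i)$\Rightarrow$(iii)$\Rightarrow$(ii) in Theorem~\ref{tSq}. The
second implication follows from Minkowski's inequality and the identity
\[
R^s_{t,2t}\mu=(2t)^{-s}m_{2t}\mu-t^{-s}m_t\mu+(s+1)\int_t^{2t}r^{-s}m_r\mu\,\frac{dr}r,
\]
since $r^s+\mu(B(x,r))\le2^s\big(t^s+\mu(B(x,2t))\big)$ for $t\le r\le2t$.

Assume (i). The assertion is local, so we may suppose that $\mu$ has compact support.
For $\mu_k$-a.e.\ $x$ we have $\liminf_{r\to0}r^{-k}\mu(B(x,r))>0$, and hence
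$\theta^{s,*}_\mu(x)>0$. Also, the integrand in (iii) is bounded by $1$. It is
therefore enough to show that
\begin{equation}\label{conv}
\int_0^1|r^{-k}m_r\mu(x)|^2\,\frac{dr}r<\infty\qquad\text{for $\mu_k$-a.e.\ }x .
\end{equation}
For $k=0$ this is immediate, because both $|m_r\mu(x)|$ and $\int_0^1|m_r\mu(x)|\,dr/r$
are at most $\mu(B(x,1))$.

Let $k\ge1$. Villa's theorem \cite[Theorem 1.2]{Vi} states that if $\widetilde\mu$ is a
finite $k$-rectifiable measure, then
$\int_0^\infty|r^{-k}m_r\widetilde\mu|^2\,dr/r<\infty$ $\widetilde\mu$-a.e. For $k=d$ we
apply it in $\RR^{d+1}$. We have to account for the parts of $\mu$ that are not
$k$-rectifiable.

The measure $\mu_k$ is carried by countably many compact sets $F$, each contained in a
$k$-dimensional Lipschitz graph and such that $\mu|_F\ll\HH^k$. Fix one of them.
Partition $\RR^d\setminus F$ into Whitney cubes $I$ with $\dist(I,F)\ge\diam I$. In each
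$I$, replace $\mu|_I$ by the same mass spread uniformly over a $k$-dimensional disc
inside $I$. The resulting measure $\widetilde\mu$ is finite and $k$-rectifiable, and it
agrees with $\mu$ on $F$.

For $x\in F$ and $y,y'\in I$, put $\ell=\diam I$ and $\rho=\dist(x,I)$. Considering
separately $\rho\le r\le\rho+\ell$ and $r>\rho+\ell$, we find
\[
\Big(\int_0^\infty|r^{-k}m_r(\delta_y-\delta_{y'})(x)|^2\,\frac{dr}r\Big)^{1/2}
\le\frac{C\,\ell^{1/2}}{\rho^{k+1/2}} .
\]
The integral of the right-hand side against $\HH^k|_F$ is bounded independently of
$I$. By Minkowski's inequality,
\[
\int_F\Big(\int_0^\infty|r^{-k}m_r(\mu-\widetilde\mu)(x)|^2\,\frac{dr}r\Big)^{1/2}
d\HH^k(x)\le C_F\sum_I\mu(I)<\infty .
\]
Together with Villa's theorem, this gives \eqref{conv} $\mu$-a.e.\ on $F$.
Theorem~\ref{tSq} and Corollary~\ref{cCM} are proved. \qed

\end{document}
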